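\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sid}{\mathfrak S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On Sidon's inequality with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lacunary sum with polynomial coefficients is a sum
\[
 f(x)=\sum_{k=1}^N p_k(x)\cos(n_kx),
\]
where $(n_k)$ is lacunary and $p_k$ is a trigonometric polynomial of degree at most $r_k$. Kashin and Temlyakov asked for which degrees Sidon's inequality survives in the form $\sum_k\norm{p_k}_1\ll\norm f_\infty$. For separated frequency bands we determine, up to a constant factor, the least possible value of $\norm f_\infty$ when the norms $a_k=\norm{p_k}_1$ are prescribed. It is
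\[
 \Big(\sum_k a_k^2\Big)^{1/2}+\max_{t\ge0}\sum_{k:\,r_k\le t\le n_k}a_k.
\]
This gives the order of the best constant in Sidon's inequality for every choice of degrees. We also prove that the largest ratio of the Kashin--Temlyakov $QC$-norm to the uniform norm, in degree less than $2^n$, has order $n^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction to Sidon-type inequalities}
A sequence of positive integers $(n_k)$ is lacunary if $\inf_k n_{k+1}/n_k>1$. A classical theorem of Sidon \cite{Sidon} states that the uniform norm of $\sum_k a_k\cos(n_kx)$ is then comparable to $\sum_k|a_k|$. We consider what happens when the coefficients are themselves trigonometric polynomials.

Fix $\lambda>1$. In what follows, $0\le r_k<n_k$ are integers satisfying
\begin{equation}\label{eq:sep}
 n_{k+1}-r_{k+1}\ge\lambda(n_k+r_k).
\end{equation}
Thus the frequency bands $[n_k-r_k,n_k+r_k]$ are separated by lacunary gaps. We do not assume that $(r_k)$ is monotone. Let $\Sid_N$ be the least constant such that
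\begin{equation}\label{eq:sidon}
 \sum_{k=1}^N\norm{p_k}_1
 \le\Sid_N\Big\|\sum_{k=1}^Np_k(x)\cos(n_kx)\Big\|_\infty
\end{equation}
for all real trigonometric polynomials $p_k$ with $\deg p_k\le r_k$.

The question of how large the degrees in \eqref{eq:sidon} may be was raised by Kashin and Temlyakov \cite{KT98,KT08} in their work on entropy numbers, and was taken up by Radomskii \cite{Rad11}; see \cite{Rad21} for a survey. Kashin and Temlyakov proved the inequality with an absolute constant for the frequencies $4^k$, $l<k\le2l$, and coefficients of degree at most $2^l$. Radomskii extended their theorem to general lacunary sequences. In the other direction, Grigoriev \cite{Gri97} and Grigoriev and Radomskii \cite{GR} constructed sums of $N$ blocks, each with $L^1$ norm of order one, whose uniform norm is $O(\sqrt N+\max_k\log(n_k/r_k))$. This bound disproves the inequality when $r_k$ is close to $n_k$, but gives nothing when, for instance, $r_k\approx\sqrt{n_k}$.

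Our main theorem treats arbitrary degrees and arbitrary block norms. Set $I_k=[r_k,n_k]$, and for $a\in\R^N$ define
\[
 |a|_2=\Big(\sum_{k=1}^Na_k^2\Big)^{1/2},
 \qquad
 W(a)=\max_{t\ge0}\sum_{k:\,t\in I_k}|a_k|.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:sep}, and let $a_1,\dots,a_N\ge0$.
\begin{enumerate}
\item[(i)] If $p_k$ are complex trigonometric polynomials with $\deg p_k\le r_k$ and $\norm{p_k}_1=a_k$, then
\[
 \Big\|\Re\sum_{k=1}^Np_k(x)e^{in_kx}\Big\|_\infty\gg_\lambda|a|_2+W(a).
\]
\item[(ii)] There are trigonometric polynomials $p_k$ with $\deg p_k\le r_k$, $0\le p_k\le2a_k$, and $\norm{p_k}_1=a_k$ such that
\[
 \max_{m\le N}\Big\|\sum_{k=1}^mp_k(x)e^{in_kx}\Big\|_\infty\ll_\lambda|a|_2+W(a).
\]
\end{enumerate}
\end{theorem}

Optimizing over $a$ turns the computation of $\Sid_N$ into a problem about piercing intervals.

\begin{theorem}\label{thm:constant}
Assume \eqref{eq:sep}. Then
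\[
 \Sid_N\asymp_\lambda\min_T\Big(|T|+\#\{k\le N:I_k\cap T=\emptyset\}^{1/2}\Big),
\]
where $T$ ranges over the finite subsets of $[0,\infty)$.
\end{theorem}

In particular, no growth of the degrees, however slow, is compatible with Sidon's inequality along an infinite sequence. We record this together with the exact rate of failure in three model cases.

\begin{corollary}\label{cor:examples}
For infinite sequences satisfying \eqref{eq:sep}, we have $\sup_N\Sid_N<\infty$ if and only if $\sup_kr_k<\infty$. If $\sup_kr_k=\infty$, there is a uniformly convergent series $\sum_kp_k(x)\cos(n_kx)$ with $\deg p_k\le r_k$, $p_k\ge0$, and $\sum_k\norm{p_k}_1=\infty$. Moreover, for $n_k=4^k$ and $N\ge4$ the following hold.
\begin{enumerate}
\item[(a)] If $r_k=\lfloor4^{k-k^\alpha}\rfloor$ with $0\le\alpha<1$, then $\Sid_N\asymp_\alpha\min(N^{1/2},N^{1-\alpha})$.
\item[(b)] If $r_k=\lfloor4^{\theta k}/2\rfloor$ with $0<\theta<1$, then $\Sid_N\asymp_\theta\log N$.
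\item[(c)] If $r_k=k$, then $\Sid_N\asymp\log^*N$, where $\log^*$ is the iterated logarithm.
\end{enumerate}
\end{corollary}

Kashin and Temlyakov also showed that all restrictions on the degrees disappear if the uniform norm is averaged over signs. Write $\delta_0f=\widehat f(0)$ and $\delta_sf=\sum_{2^{s-1}\le|j|<2^s}\widehat f(j)e^{ijx}$ for $s\ge1$. Their $QC$-norm is
\[
 \norm f_{QC}=\E\Big\|\sum_{s\ge0}\varepsilon_s\delta_sf\Big\|_\infty,
\]
where the $\varepsilon_s$ are independent uniform signs, and it satisfies $\norm f_{QC}\gg\sum_s\norm{\delta_sf}_1$ for real $f$. This leads to the problem of comparing the two norms on polynomials of degree less than $2^n$. The ratio $\norm f_\infty/\norm f_{QC}$ is $O(\sqrt n)$ by Khintchine's inequality, and an example of Oskolkov shows that this is sharp. For the reciprocal ratio, the construction in \cite{Gri97} gives the lower bound $\Omega(\sqrt n)$, which is the best that we are aware of; see \cite{KT08,Rad21} for these results. Our last theorem shows that the true order is larger by a factor of $n$.

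\begin{theorem}\label{thm:QC}
For $n\ge1$,
\[
 \sup_f\frac{\norm f_{QC}}{\norm f_\infty}\asymp n^{3/2},
\]
where $f$ ranges over the nonzero real trigonometric polynomials of degree less than $2^n$.
\end{theorem}

\subsection{Notation and conventions}
The relations $X\ll Y$, $Y\gg X$, $X=O(Y)$, and $Y=\Omega(X)$ all stand for $|X|\le CY$, and $X\asymp Y$ stands for a two-sided bound. The constant $C$ depends only on the parameters shown as subscripts. Functions are defined on $\R/2\pi\Z$. All $L^q$ norms, and all integrals written without a differential, refer to the uniform probability measure. The spectrum of $f$ is the support of $\widehat f$, and $\deg f\le r$ means that the spectrum lies in $[-r,r]$.

\subsection{Overview of the proof}
The two terms in Theorem~\ref{thm:main}(i) have separate origins. The term $|a|_2$ comes from orthogonality. The term $W(a)$ comes from a Riesz product over those indices whose intervals $I_k$ share a point. This part is close to the positive results of \cite{KT98,Rad11}, except that the remaining blocks, which may have large degree, must be shown not to interfere.

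The main step is part (ii). Regard the logarithm of the frequency as time. The coefficient $p_k$ has to be chosen by time $\log r_k$, while the oscillation $e^{in_kx}$ appears only at time $\log n_k$. In a martingale model one would switch off all new coefficients once the partial sum exceeds a large multiple of $|a|_2$. The terms already chosen would then cause an overshoot of at most $W(a)$. The idea of imitating a stopping time by trigonometric polynomials goes back to \cite{Gri97,GR}. We use an exact algebraic rule, which produces no approximation errors. If $S$ is the sum of the terms that have appeared, and $Q$ is the sum of the coefficients that are still waiting for their oscillation, then each new coefficient is a multiple of
\[
 (1-Q)^2-|S|^2.
\]
This choice preserves the pointwise inequality $|S|+Q\le1$ and only doubles the degree.

For Theorem~\ref{thm:QC}, each fixed choice of signs defines a convolution operator of norm $O(n^{3/2})$. The exponent $3/2$ is familiar from Bourgain's work on the Littlewood--Paley constant near $L^1$ \cite{Bou89}. The difficulty is that a single polynomial must be nearly extremal for a typical choice of signs. We assign a different point of the circle to each pattern of about $n/4$ high-frequency signs, and check that the corresponding kernels barely interact near these points.

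\section{Proving Theorem~\ref{thm:main}}

\subsection{Preparatory steps}
By \eqref{eq:sep}, the polynomials $p_k(x)e^{in_kx}$ have disjoint spectra contained in $(0,\infty)$ whenever $\deg p_k\le r_k$. Hence, for any set $E$ of indices,
\begin{equation}\label{eq:orth}
 \Big\|\sum_{k\in E}p_ke^{in_kx}\Big\|_2^2
 =2\Big\|\Re\sum_{k\in E}p_ke^{in_kx}\Big\|_2^2
 =\sum_{k\in E}\norm{p_k}_2^2.
\end{equation}
We also need a standard way of testing the $L^1$ norm against a polynomial.

\begin{lemma}\label{lem:dual}
Let $t\ge0$ be an integer and let $\deg p\le t$. There is a trigonometric polynomial $q$ with $\deg q\le2t$, $\norm q_\infty\le1$, and $\int p\overline q=\norm p_1/3$. If $p$ is real, then $q$ may be taken real.
\end{lemma}
\begin{proof}
Let $V$ be the de la Vall\'ee Poussin kernel, with $V=1$ if $t=0$. It is real, $\deg V\le2t$, $\norm V_1\le3$, and $\widehat V(j)=1$ for $|j|\le t$. Take $q=\frac13V*(p/|p|)$, with the convention $0/0=0$.
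\end{proof}

\subsection{The lower bound}
We start with a sparse family of intervals through a common point. Set
\[
 \eta=\frac{\lambda-1}{4\lambda},\qquad\Lambda=\frac6\eta.
\]
Then $\eta<1/4$, $\Lambda>24$, and $\lambda^{-1}<1-\eta<1+\eta<\lambda$.

\begin{lemma}\label{lem:riesz}
Let $f=\Re\sum_{k=1}^Np_ke^{in_kx}$ with $\deg p_k\le r_k$, and let $t\ge0$ be an integer. Suppose that the indices $k_1<\dots<k_J$ satisfy $r_{k_j}\le t$, $n_{k_1}\ge\Lambda t$, and $n_{k_{j+1}}\ge\Lambda n_{k_j}$. Then
\[
 \sum_{j=1}^J\norm{p_{k_j}}_1\le6\norm f_\infty.
\]
\end{lemma}
\begin{proof}
Write $m_j=n_{k_j}$, and let $q_j$ be given by Lemma~\ref{lem:dual} for $p_{k_j}$. Define $R_0=1$ and
\[
 R_j=\prod_{l\le j}\big(1+\Re(q_le^{im_lx})\big)\ge0.
\]
The degree of $q_jR_{j-1}$ is at most
\[
 2t+\sum_{l<j}(m_l+2t)\le\frac{2m_j}\Lambda+\frac{2m_j}{\Lambda-1}\le\eta m_j.
\]
Consequently $R_j-R_{j-1}=\Re(q_jR_{j-1}e^{im_jx})$ has spectrum in
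\begin{equation}\label{eq:spec}
 \{\xi:(1-\eta)m_j\le|\xi|\le(1+\eta)m_j\}.
\end{equation}
In particular, $\norm{R_J}_1=\int R_J=1$.

By \eqref{eq:sep}, the bands with index less than $k_j$ lie in $(0,m_j/\lambda]$, and those with index greater than $k_j$ lie in $[\lambda m_j,\infty)$. None of them meets \eqref{eq:spec}. Since $\int f=0$, it follows that
\begin{align*}
 \int fR_J
 &=\sum_{j=1}^J\int\Re(p_{k_j}e^{im_jx})\Re(q_je^{im_jx})R_{j-1}\\
 &=\frac12\sum_{j=1}^J\Re\Big(\int p_{k_j}\overline{q_j}R_{j-1}
   +\int p_{k_j}q_jR_{j-1}e^{2im_jx}\Big).
\end{align*}
The second integral vanishes because $p_{k_j}q_jR_{j-1}$ has degree at most $t+\eta m_j<2m_j$. In the first, $p_{k_j}\overline{q_j}$ has degree at most $3t$, while every frequency of $R_{j-1}-1$ has absolute value at least $(1-\eta)m_1>3t$. The first integral therefore equals $\int p_{k_j}\overline{q_j}=\norm{p_{k_j}}_1/3$. We conclude using $\int fR_J\le\norm f_\infty$.
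\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $f$ be as in Lemma~\ref{lem:riesz}. By \eqref{eq:orth}, $|a|_2\le\sqrt2\norm f_\infty$.

The intervals $I_k$ have integer endpoints, so the maximum defining $W(a)$ is attained at an integer $t$. Put $h=\lceil\log\Lambda/\log\lambda\rceil$, and list the indices $k$ with $t\in I_k$ in increasing order. The first $h$ of them contribute at most $h|a|_2$ to $W(a)$. Since $n_{k+1}\ge\lambda n_k$, all the others satisfy $n_k\ge\Lambda t$. Divide these into $h$ classes according to the residue of $k$ modulo $h$. Lemma~\ref{lem:riesz} applies to each nonempty class, and so $W(a)\le(6+\sqrt2)h\norm f_\infty$.
\end{proof}

\subsection{The upper bound}
To each index $k$ we attach an opening time and a closing time,
\[
 o_k=\max\big(\{0\}\cup\{s\ge1:2^{s+1}\le r_k\}\big),
 \qquad
 c_k=\min\{s\ge1:n_k\le2^s\},
\]
where $s$ runs over the integers. Since $r_k<n_k$, we have $o_k<c_k$. The indices pending at time $s\ge0$ form the set
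\[
 A_s=\{k\le N:o_k\le s<c_k\}.
\]
The total size of the pending terms is controlled by $W(a)$.

\begin{lemma}\label{lem:pending}
For all $s\ge0$,
\[
 \sum_{k\in A_s}a_k\le\Big(2+\frac{\log4}{\log\lambda}\Big)W(a).
\]
\end{lemma}
\begin{proof}
If $k\in A_s$, then $r_k<2^{s+2}$ and $n_k\ge2^s$. Thus either $2^{s+2}\in I_k$ or $n_k\in[2^s,2^{s+2})$. The indices of the first kind contribute at most $W(a)$. There are at most $1+\log4/\log\lambda$ indices of the second kind, and each has $a_k\le W(a)$.
\end{proof}

We now carry out the construction, one time step after another.

\begin{proposition}\label{prop:construction}
Suppose that $a_k\ge0$, $|a|_2\le1/4$, and $\sum_{k\in A_s}a_k\le1/8$ for all $s\ge0$. Then there are trigonometric polynomials $p_k$ with
\begin{equation}\label{eq:pk}
 \deg p_k\le\min(r_k,2^{o_k+1}),\qquad0\le p_k\le2a_k,\qquad\int p_k=a_k,
\end{equation}
such that the sums $S_s=\sum_{k:\,c_k\le s}p_ke^{in_kx}$ satisfy, pointwise,
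\begin{equation}\label{eq:invariant}
 |S_s|+\sum_{k\in A_s}p_k\le1\qquad(s\ge0).
\end{equation}
\end{proposition}
\begin{proof}
At time $s$ we define the polynomials $p_k$ with $o_k=s$. Note that \eqref{eq:invariant} at time $s$ involves only indices with $o_k\le s$. At time $0$ we take the constants $p_k=a_k$. Then \eqref{eq:pk} is clear, and \eqref{eq:invariant} holds because $S_0=0$.

Let $s\ge1$, and assume that the earlier steps have been completed. The polynomials $S_s$ and
\[
 Q_s=\sum_{k:\,o_k<s<c_k}p_k\ge0
\]
are already defined. The set $A_{s-1}$ is the disjoint union of $\{k:c_k=s\}$ and $\{k:o_k<s<c_k\}$, so
\begin{equation}\label{eq:room}
 |S_s|+Q_s\le|S_{s-1}|+\sum_{k\in A_{s-1}}p_k\le1.
\end{equation}
Consider the trigonometric polynomial
\[
 w_s=(1-Q_s)^2-|S_s|^2=(1-Q_s-|S_s|)(1-Q_s+|S_s|).
\]
We estimate its size, its degree, and its mean. First, \eqref{eq:room} gives
\begin{equation}\label{eq:wsize}
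 0\le w_s\le1,\qquad w_s\le2(1-Q_s-|S_s|).
\end{equation}
Second, $\deg Q_s\le2^s$ by \eqref{eq:pk}. The spectrum of $S_s$ lies in $(0,2^{s+1})$, because each of its terms has $\deg p_k\le r_k<n_k\le2^s$. Hence $\deg w_s\le2^{s+1}$. Third, by \eqref{eq:orth} and \eqref{eq:pk},
\[
 \int w_s\ge1-2\int Q_s-\norm{S_s}_2^2\ge1-\frac14-4|a|_2^2\ge\frac12.
\]

For each $k$ with $o_k=s$, define
\[
 p_k=\frac{a_kw_s}{\int w_s}.
\]
For these indices $2^{s+1}\le r_k$, so the three estimates give \eqref{eq:pk}. These indices also belong to $A_s$, and therefore \eqref{eq:wsize} yields
\[
 \sum_{k:\,o_k=s}p_k\le2w_s\sum_{k\in A_s}a_k\le\frac{w_s}4\le1-Q_s-|S_s|.
\]
This is \eqref{eq:invariant} at time $s$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $a\ne0$. By Lemma~\ref{lem:pending}, dividing $a$ by $C_\lambda(|a|_2+W(a))$, with $C_\lambda$ large enough, puts us in the setting of Proposition~\ref{prop:construction}. It then suffices to bound every partial sum by $1$.

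Fix $m\le N$ and let $s=c_m$. The sequence $(c_k)$ is nondecreasing, so the $m$th partial sum consists of $S_{s-1}$ and some terms with $c_k=s$. The indices of the latter lie in $A_{s-1}$. The required bound follows from \eqref{eq:invariant} at time $s-1$.
\end{proof}

\section{The best constant in Sidon's inequality}

\subsection{Passing to a piercing problem}
The polynomials in Theorem~\ref{thm:main}(ii) are real, so taking real parts gives a sum of the form appearing in \eqref{eq:sidon}. The two parts of the theorem therefore show that
\begin{equation}\label{eq:sigma}
 \Sid_N\asymp_\lambda\sigma,\qquad\text{where}\qquad
 \sigma=\max_{a\in\R^N\setminus\{0\}}\frac{\sum_k|a_k|}{|a|_2+W(a)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
For a finite set $T$, let $u(T)=\#\{k\le N:I_k\cap T=\emptyset\}$. By the Cauchy--Schwarz inequality,
\[
 \sum_k|a_k|\le|T|\,W(a)+u(T)^{1/2}|a|_2.
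\]
Thus $\sigma\le|T|+u(T)^{1/2}$ for every $T$.

For the converse we use duality. Both $|\cdot|_2$ and $W$ are norms on $\R^N$, and the dual ball of a sum of two norms is the Minkowski sum of their dual balls. Hence $(1,\dots,1)=y+z$, where $|y|_2\le\sigma$ and $\langle z,a\rangle\le\sigma W(a)$ for all $a$. Let $F=\{k:z_k\ge1/2\}$. Outside $F$ we have $y_k>1/2$, so at most $4\sigma^2$ indices lie outside $F$.

Now pierce the intervals $I_k$, $k\in F$, greedily. Among those not yet pierced, select the one with the smallest right endpoint, and add this endpoint to $T$. The selected intervals are pairwise disjoint. If $a$ is the indicator vector of their indices, then $W(a)\le1$ and
\[
 |T|/2\le\langle z,a\rangle\le\sigma.
\]
Since $u(T)\le4\sigma^2$, we obtain $|T|+u(T)^{1/2}\le4\sigma$. The theorem follows from \eqref{eq:sigma}.
\end{proof}

\subsection{Completing the proof of Corollary~\ref{cor:examples}}
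In each case the upper bound comes from a choice of $T$ in Theorem~\ref{thm:constant}, and the lower bound from a choice of $a$ in \eqref{eq:sigma}.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
If $r_k\le r$ for all $k$, then $T=\{r\}$ misses only the finitely many intervals with $n_k<r$, so $\Sid_N$ is bounded.

If $(r_k)$ is unbounded, we can choose indices $k_1<k_2<\cdots$ with $r_{k_{j+1}}>n_{k_j}$. The intervals $I_{k_j}$ are then pairwise disjoint. Split these indices into consecutive groups of sizes $4,4^2,4^3,\dots$. The vector equal to $4^{-l}$ on the $l$th group and to zero elsewhere satisfies
\[
 \sum_ka_k=1,\qquad|a|_2=2^{-l},\qquad W(a)=4^{-l}.
\]
Apply Theorem~\ref{thm:main}(ii) to each group separately, and set $p_k=0$ outside the groups. All partial sums within the $l$th group are $O_\lambda(2^{-l})$. The resulting series thus converges uniformly, while $\sum_k\norm{p_k}_1=\infty$. In particular, $\Sid_N$ is unbounded.

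In (a)--(c) we have $r_k\le n_k/2$, so \eqref{eq:sep} holds with $\lambda=4/3$.

For (a), the choice $T=\emptyset$ gives $\Sid_N\ll N^{1/2}$. Next, for each power of two $M\le N$, take the points $4^j$ with $j=M,M+\lfloor M^\alpha\rfloor,M+2\lfloor M^\alpha\rfloor,\dots$ and $j<2M$. These $O(M^{1-\alpha})$ points pierce every $I_k$ with $M\le k<2M$. Summing over $M$ gives $\Sid_N\ll_\alpha N^{1-\alpha}$. Conversely, if $k<l\le N$ and $I_k\cap I_l\ne\emptyset$, then $l-k\le N^\alpha+1$. Taking $a=(1,\dots,1)$, we get $W(a)\ll N^\alpha$ and $\Sid_N\gg N/(N^{1/2}+N^\alpha)$.

For (b), the point $4^{\theta^{-j}}$ lies in $I_k$ whenever $\theta^{-j}\le k\le\theta^{-j-1}$. Hence $O_\theta(\log N)$ points pierce all the intervals. Conversely, take $a_k=1/k$. If $t\in I_k$, then
\[
 \log_4\max(t,4)\le k\le\theta^{-1}\log_4(2t+2).
\]
It follows that $|a|_2+W(a)\ll_\theta1$, whereas $\sum_ka_k\gg\log N$.

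For (c), define $t_0=1$ and $t_{j+1}=4^{t_j}$. If $t_j\le k<t_{j+1}$, then
\[
 t_{j+1}\in I_k\subset[t_j,t_{j+2}).
\]
Thus $O(\log^*N)$ points pierce all the intervals. Conversely, set $a_k=(t_{j+1}-t_j)^{-1}$ for $t_j\le k<t_{j+1}$. Then $|a|_2\ll1$ and $W(a)\le2$, while $\sum_{k\le N}a_k\gg\log^*N$.
\end{proof}

\section{Proving Theorem~\ref{thm:QC}}
For $s\ge0$, write
\[
 \omega_s=2^s-\frac12,\qquad
 D_s(x)=\sum_{|j|<2^s}e^{ijx}=\frac{\sin(\omega_sx)}{\sin(x/2)},\qquad
 d_s=D_s-D_{s-1},
\]
with $D_{-1}=0$. Thus $\delta_sf=f*d_s$. For $j\ge1$ let $J_j=[\pi2^{-j},\pi2^{1-j}]$, and note that $\sin(x/2)\asymp2^{-j}$ on $J_j$. The product formula for sines gives
\begin{equation}\label{eq:almost}
 \frac1{|J_j|}\int_{J_j}\sin(\omega_sx)\sin(\omega_ux)\,dx
 =\frac12\mathbf 1_{s=u}+O\big(2^{j-\max(s,u)}\big).
\end{equation}

\subsection{The upper bound}
Here no averaging over the signs is needed.

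\begin{proposition}\label{prop:QCupper}
For $n\ge1$ and all signs $\varepsilon_0,\dots,\varepsilon_n$, the kernel $K=\sum_{s=0}^n\varepsilon_sd_s$ satisfies $\norm K_1\ll n^{3/2}$.
\end{proposition}
\begin{proof}
We can write $K=\sum_{s=0}^nb_sD_s$ with $|b_s|\le2$. Since $|K|\ll2^n$, the interval $[0,\pi2^{-n}]$ contributes $O(1)$.

Fix $1\le j\le n$. On $J_j$ we have $\sum_{s<j}|b_s\sin(\omega_sx)|\ll\sum_{s<j}2^{s-j}\ll1$. For the remaining terms, \eqref{eq:almost} gives
\[
 \frac1{|J_j|}\int_{J_j}\Big|\sum_{s=j}^nb_s\sin(\omega_sx)\Big|^2dx
 \ll n+\sum_{s,u\ge j}2^{j-\max(s,u)}\ll n.
\]
By the Cauchy--Schwarz inequality, $\int_{J_j}|K|\ll\sqrt n$. Since $K$ is even, summing over $j$ finishes the proof.
\end{proof}

\subsection{The lower bound}
Let $m$ be a sufficiently large integer, and set
\[
 G=\{3m+1,\dots,4m\},\qquad U=[-\pi4^{-m},\pi4^{-m}].
\]
For $\varepsilon\in\{-1,1\}^G$, let $K_\varepsilon=\sum_{s\in G}\varepsilon_sd_s$. We first check that these kernels already have large mass on the short arc $U$.

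\begin{lemma}\label{lem:local}
We have $\E\int_U|K_\varepsilon|\gg m^{3/2}$.
\end{lemma}
\begin{proof}
Let $C$ be a large absolute constant. If $s\in G$ and $2m<j\le3m-C$, then $J_j\subset U$, and by \eqref{eq:almost} the function $\sin(\omega_sx)-\sin(\omega_{s-1}x)$ has mean square at least $1/2$ on $J_j$. It is bounded by $2$, so its absolute value has mean at least $1/4$ there. Thus $\int_{J_j}|d_s|\gg1$, and summing over $j$ gives $\int_U|d_s|\gg m$. By the inequalities of Khintchine and Cauchy--Schwarz,
\[
 \E\int_U|K_\varepsilon|
 \gg\int_U\Big(\sum_{s\in G}d_s^2\Big)^{1/2}
 \ge m^{-1/2}\sum_{s\in G}\int_U|d_s|\gg m^{3/2}.\qedhere
\]
\end{proof}

Next we place the $2^m$ kernels at different points of the circle and test them all at once.

\begin{proposition}\label{prop:QClower}
There is a real trigonometric polynomial $f$ with $\deg f<2^{4m+1}$, $\norm f_\infty\le1$, and $\norm f_{QC}\gg m^{3/2}$.
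\end{proposition}
\begin{proof}
Fix a bijection $\varepsilon\mapsto x_\varepsilon$ from $\{-1,1\}^G$ onto $\{2\pi l/2^m:0\le l<2^m\}$, and define
\[
 \Phi(x)=2^{-m}\sum_\varepsilon K_\varepsilon(x-x_\varepsilon).
\]
The arcs $x_\varepsilon+U$ are disjoint and have total measure $2^{-m}$. Suppose that $x\in x_\varepsilon+U$ and that $x_{\varepsilon'}$ is at circular distance $2\pi l/2^m$ from $x_\varepsilon$, where $l\ge1$. Then $x$ is at distance at least $\pi l/2^m$ from $x_{\varepsilon'}$, and so $|K_{\varepsilon'}(x-x_{\varepsilon'})|\ll m2^m/l$. Each value of $l$ occurs at most twice. Consequently
\[
 \Phi(x)=2^{-m}K_\varepsilon(x-x_\varepsilon)+O(m^2)\qquad(x\in x_\varepsilon+U).
\]
Integrating over these arcs and applying Lemma~\ref{lem:local}, we find
\[
 \norm\Phi_1\ge\E\int_U|K_\varepsilon|-O(m^22^{-m})\gg m^{3/2}.
\]

The polynomial $\Phi$ is real and has degree less than $2^{4m}$. Lemma~\ref{lem:dual} provides a real $f$ with $\deg f<2^{4m+1}$, $\norm f_\infty\le1$, and $\int f\Phi=\norm\Phi_1/3$. By Jensen's inequality, averaging out the signs with index outside $G$ can only decrease the expected uniform norm. Since each $K_\varepsilon$ is even,
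\[
 \norm f_{QC}\ge\E\norm{f*K_\varepsilon}_\infty
 \ge\E\,(f*K_\varepsilon)(x_\varepsilon)=\int f\Phi\gg m^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QC}]
If $\deg f<2^n$, then $\sum_s\varepsilon_s\delta_sf=f*K$ with $K$ as in Proposition~\ref{prop:QCupper}, which gives the upper bound. For large $n$, the lower bound follows from Proposition~\ref{prop:QClower} with $m=\lfloor(n-1)/4\rfloor$. For bounded $n$ it suffices to take $f=1$.
\end{proof}

\end{document}
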